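\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\ql}{q\ell}
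\DeclareMathOperator{\SL}{SL}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{Main}{Theorem}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newtheorem*{Remarks}{Remarks}
\newtheorem*{Definition}{Definition}

\begin{document}

\title[Wild periodic blocks]{Wild Periodic Blocks of Finite Group Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In odd characteristic, a block of a finite group has finite representation type as soon as its modules have complexity at most one. The same is true for blocks of restricted Lie algebras and for principal blocks of finite group schemes. We show that this criterion fails for arbitrary blocks of finite group schemes. In every characteristic $p>0$ we construct wild blocks whose $\Pi$-support is a single point. They are matrix rings over local symmetric algebras of period $2p$, and their stable Auslander-Reiten quivers consist entirely of tubes. For $p\le 3$ such blocks exist even for infinitesimal groups.
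\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}
This paper deals with the blocks of the algebra of measures $k\cG$ of a finite group scheme $\cG$, the ground field $k$ being algebraically closed of characteristic $p>0$. For finite groups, the representation type of a block is read off from its defect group. For group schemes, the available substitute is the support $\Pi(\cG)_\cB$ of the block $\cB$ in the space of $\pi$-points of Friedlander and Pevtsova \cite{FPe1,FPe2}. Large supports are understood: Farnsteiner \cite{Fa2} proved that $\cB$ is wild whenever $\dim \Pi(\cG)_\cB\ge 2$.

At the other end lie the blocks supported at a single point, that is, the non-simple blocks all of whose non-projective indecomposable modules are periodic. Every non-simple block of finite representation type is of this kind, and the converse holds in the classical cases. A periodic block of a finite group has cyclic defect groups, or generalized quaternion ones if $p=2$. Hence it is never wild, and it is representation-finite for $p\ge 3$. A periodic block of a reduced enveloping algebra is a Nakayama algebra \cite{Fa1}. For $p\ge 3$, it follows from the work of Farnsteiner and Voigt \cite{FV} that a periodic principal block of a finite group scheme is representation-finite. One-point supports also govern the exceptional part of Auslander-Reiten theory. By \cite{Fa4}, they are the only place where Jordan types can fail to be additive on almost split sequences, and the components in question are finite or tubes. For their periods, see \cite{Fa3}.

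These results suggest that complexity one characterizes finite representation type for all blocks in odd characteristic, or at least excludes wildness. To our knowledge this has not been decided. We show that both statements are false.

\begin{Main}
For every prime $p$ there are a finite group scheme $\cG$, with $\cG^0$ of height $1$ and $\cG(k)$ of order $p$, and a block $\cB\subseteq k\cG$ with the following properties:

{\rm (1)} \ $\Pi(\cG)_\cB$ is a single point, and $\Omega^{2p}_\cG(M)\cong M$ for every non-projective indecomposable $\cB$-module $M$.

{\rm (2)} \ $\cB$ is wild.

{\rm (3)} \ $\cB$ is a matrix ring over a local symmetric algebra $Q$. The minimal projective resolution of the simple $Q$-module is obtained by repeating an exact sequence
\[ (0)\lra k\lra Q\lra \underbrace{Q^2\lra \cdots \lra Q^2}_{2p-2}\lra Q\lra k\lra (0).\]

{\rm (4)} \ The stable Auslander-Reiten quiver of $\cB$ consists of tubes of ranks $1$ and $p$.

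\noindent
For $p\le 3$ there also is an infinitesimal group of height $2$ with such a block.
\end{Main}

For $p=2$, the sequence in (3) has the shape of the resolution of a quaternion group. Our blocks may therefore be viewed as analogues of quaternion blocks that exist in all characteristics. For odd $p$ they rule out any theory of defect groups that would control both complexity and representation type: no finite group scheme has complexity one and infinite representation type. They also show that Erdmann's characterization \cite{Er2} of the wild blocks of finite groups by the presence of a component $\ZZ[A_\infty]$ does not extend to group schemes. Wild periodic algebras are known in other contexts, such as preprojective algebras of Dynkin type and the trivial extensions of \cite{CDIM}.

The construction rests on one observation. Let $\sigma=\exp(e)\in \SL(2)(k)$ be unipotent. The Steinberg module of $\SL(2)_1\rtimes\langle\sigma\rangle$ is supported at the $\pi$-point $\log\sigma-e$, which mixes the \'etale and the infinitesimal part of the group. We pass to an extension in which $\sigma$ lifts and $e$ has a lift with vanishing $p$-th power, but in which no such lift commutes with $\sigma$. The $\pi$-point then disappears, while the corresponding generator of the block survives. The device of twisting the $p$-map of $\fsl(2)$ by a central semilinear map is taken from Farnsteiner and Skowro\'nski \cite{FSk}.

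Section \ref{S:ST} introduces the class of blocks to be used and gives a test for their wildness. Sections \ref{S:PR} and \ref{S:AR} determine their resolutions and Auslander-Reiten components in case the support is a point. The groups with $p$ rational points are constructed in Section \ref{S:SL}. In the final section we turn to infinitesimal groups. For $p=3$ we use the nilpotent class of $G_2$ for which the Jacobson-Morozov theorem fails, cf.\ Stewart and Thomas \cite{ST}. We have not been able to decide whether infinitesimal examples exist for $p\ge 5$.

\section{Blocks of Steinberg Type}\label{S:ST}
All modules are finite-dimensional. The $\Pi$-support $\Pi(\cG)_M$ of a $\cG$-module $M$ consists of the classes of those $\pi$-points along which $M$ is not projective. We use the following facts from \cite{FPe2}. The set $\Pi(\cG)_M$ is empty if and only if $M$ is projective, and its dimension is one less than the complexity of $M$. The support of a tensor product is the intersection of the supports. The Carlson module $L_\zeta$ of a class $\zeta$ of even degree is supported on the zero locus of $\zeta$. The support of a block is the union of the supports of its simple modules.

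Groups of height $\le 1$ will be identified with their restricted Lie algebras. Their $\pi$-points are represented by the elements $y\ne 0$ with $y^{[p]}=0$. Given $m\ge 2$, we let $\fz_m$ be the abelian restricted Lie algebra with basis $z_0,\ldots,z_{m-1}$ and $p$-map $z_i^{[p]}=z_{i+1}$, where $z_i:=0$ for $i\ge m$. We put
\[ x:=z_0 \quad\text{and}\quad z:=z_{m-1},\]
so that $U_0(\fz_m)=k[x]/(x^{p^m})$ and $z=x^{p^{m-1}}$.

\begin{Definition}
A \emph{Steinberg datum} $(\cG,\cN,\cZ,V)$ consists of a finite group scheme $\cG$, normal subgroups $\cZ\subseteq\cN$ of $\cG$, and a $\cG/\cZ$-module $V$ such that

(a) \ $\cN$ has height $1$, and $\Lie(\cN)$ is generated by $p$-nilpotent elements,

(b) \ $\cH:=\cG/\cN$ is isomorphic to $\ZZ/(p)$ or to $\GG_{a(1)}$,

(c) \ $\cZ$ is central in $\cN$, and $\Lie(\cZ)=\fz_m$ for some $m\ge 2$,

(d) \ the restriction of $V$ to $\cN/\cZ$ is simple and projective.
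\end{Definition}

We fix such a datum and put $d:=\dim_kV$. The $\cG$-module $V$ is simple. We let $P$ be its projective cover and $\cB\subseteq k\cG$ its block. The ideal $xk\cG=k\cG x$ is the kernel of $k\cG\to k(\cG/\cZ)$, and $k\cH\cong k[T]/(T^p)$.

The group $\cG$ acts on $k\cZ$ through the unipotent group $\cH$. It therefore acts trivially on the one-dimensional modules $(x^i)/(x^{i+1})$ and $kz$. In particular, $z$ is central in $k\cG$. We let $\cZ'\subseteq\cZ$ be the subgroup with Lie algebra $kz$, and we denote by
\[ \alpha: k[T]/(T^p)\lra k\cG \ \ ; \ \ T\mapsto z\]
the corresponding $\pi$-point.

\begin{Lemma}\label{ST1}
The following statements hold:

{\rm (1)} \ We have $P/xP\cong V\otimes_kk\cH$ and $\Ext^\ast_{\cG/\cZ}(V,V)\cong\HH^\ast(\cH,k)$.

{\rm (2)} \ $V$ is the only simple $\cB$-module, and $\cB\cong\Mat_d(Q)$ for a local symmetric algebra $Q$ of dimension $p^{m+1}$.

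{\rm (3)} \ The block of $k\cN$ containing $V$ is isomorphic to $\Mat_d(k\cZ)$, and $\Pi(\cN)_V=\{[\alpha]\}$.
\end{Lemma}

\begin{proof}
(1) Let $M$ be a $\cG/\cZ$-module. Condition (d) gives
\[\Ext^i_{\cG/\cZ}(V,M)\cong\HH^i(\cH,\Hom_{\cN/\cZ}(V,M)),\]
and it shows that the functor $\Hom_{\cG/\cZ}(V\otimes_kk\cH,-)\cong\Hom_{\cN/\cZ}(V,-)$ is exact. Suppose that $M$ is simple and $\Hom_{\cN/\cZ}(V,M)\ne(0)$. This space contains a non-zero $\cH$-invariant vector, so that $M\cong V$ and the space is one-dimensional. Thus $V\otimes_kk\cH$ is the projective cover of $V$ over $\cG/\cZ$, and (1) follows.

(2) Since $P$ is free over $k\cZ$, multiplication defines $\cG$-linear isomorphisms
\[ P/xP\cong (x^i)/(x^{i+1})\otimes_k P/xP\lra x^iP/x^{i+1}P \qquad (0\le i<p^m).\]
Hence $P$ has $p^{m+1}$ composition factors, all isomorphic to $V$. As $k\cG$ is self-injective, $P$ is also the injective hull of $V$. Consequently $V$ forms a block by itself, and $\cB\cong\Mat_d(Q)$ with $Q:=\End_\cG(P)^{\rm op}$.

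By (a) and (b), the counit is the only algebra homomorphism $k\cG\to k$. The modular function of $k\cG$ is therefore trivial, and \cite[(1.5)]{FMS} shows that $k\cG$ is symmetric. So is $Q$.

(3) By the same argument, the projective cover of $V$ over $\cN$ has $p^m$ composition factors, all isomorphic to $V$. The central subalgebra $k\cZ$ acts faithfully on it and thus is its full endomorphism ring.

Let $K$ be an extension field of $k$ and let $y\in\Lie(\cN)_K$ be a non-zero element with $y^{[p]}=0$. If $y\notin(\fz_m)_K$, then $V_K$ is free over $K[y]$ by (d). Otherwise $y$ is a multiple of $z$, which annihilates $V$.
\end{proof}

\begin{Definition}
Let $2\le r\le p^m$. We say that $V$ \emph{lifts to order $r$} if $\cG$ acts trivially on $k\cZ/(x^r)$, and there is a $\cG$-module $\widetilde V$ that is a free module over $k\cZ/(x^r)$ with $\widetilde V/x\widetilde V\cong V$.
\end{Definition}

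The first condition is automatic for $r=2$. If $V$ lifts to some order, then it lifts to order $2$.

\begin{Lemma}\label{ST2}
Suppose that $V$ lifts to order $r$. Then
\[ \cB/x^r\cB\cong\Mat_d\big(k[X,T]/(X^r,T^p)\big).\]
If $r\ge 3$ or $p\ge 3$, then $\cB$ is wild.
\end{Lemma}

\begin{proof}
Put $M:=\widetilde V\otimes_kk\cH$. By Lemma \ref{ST1} we have $M/xM\cong P/xP$, so that $M$ is a factor module of $P/x^rP$. Both modules have length $rp$, whence $M\cong P/x^rP$. Thus $\End_\cG(M)^{\rm op}$ is the basic algebra of $\cB/x^r\cB$, and it has dimension $rp$.

The element $x$ is central in $k\cG/x^rk\cG$. Hence the commutative algebra $k\cZ/(x^r)\otimes_kk\cH$ acts on $M$ by $\cG$-endomorphisms. Since $M$ is free over this algebra of dimension $rp$, the algebra coincides with $\End_\cG(M)$.

Suppose that $r\ge 3$ or $p\ge 3$. After interchanging the variables if necessary, we obtain the factor algebra $k[X,T]/(X^2,XT^2,T^3)$. This algebra is wild, see \cite{Ri} or \cite[(I.10.10)]{Er1}.
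\end{proof}

\section{Periodic Resolutions}\label{S:PR}
We retain the notation of Section \ref{S:ST}. By Lemma \ref{ST1}(3), the point $[\alpha]$ always belongs to $\Pi(\cG)_V$. In this section we determine the resolution of $V$ when there is no other point.

\begin{Lemma}\label{PR1}
There is a class $\zeta\in\HH^{2p}(\cG,k)$ whose restriction to $\cZ'$ is not nilpotent.
\end{Lemma}

\begin{proof}
Suppose first that $\cH\cong\ZZ/(p)$, so that $\cG=\cN\rtimes\langle\sigma\rangle$. Under the Hochschild map \cite{Ho}, a linear form on $\Lie(\cN)$ that does not vanish on $z$ defines a class $\eta\in\HH^2(\cN,k)$ whose restriction to $\cZ'$ is not nilpotent.

The homomorphism $n\mapsto(\sigma^i(n))_{0\le i<p}$ extends to an embedding of $\cG$ into the wreath product $\cN^p\rtimes\ZZ/(p)$. Evens' construction \cite[Chap.~5,6]{Ev} only uses the $p$-fold tensor power of a projective resolution, and thus applies to $k\cN$. It gives a class of degree $2p$ on the wreath product that restricts to $\eta\times\cdots\times\eta$ on $\cN^p$. Let $\zeta$ be its restriction to $\cG$. As $\sigma$ centralizes $\cZ'$, we have $\zeta|_{\cZ'}=(\eta|_{\cZ'})^p$.

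If $\cH\cong\GG_{a(1)}$, then $\cG$ is infinitesimal of height $\le 2$. By the theorem of Friedlander and Suslin \cite[(1.5)]{FS}, the algebra $\HH^\ast(\cZ',k)$ is a finite module over a subalgebra of $\HH^\ast(\cG,k)$ generated in degrees $2$ and $2p$. One of the generators has a non-nilpotent restriction. We take this generator or its $p$-th power.
\end{proof}

\begin{Theorem}\label{PR2}
Suppose that $\Pi(\cG)_V=\{[\alpha]\}$ and that $V$ lifts to order $2$.

{\rm (1)} \ We have $\Omega^{2p}_\cG(M)\cong M$ for every non-projective indecomposable $\cB$-module $M$.

{\rm (2)} \ We have
\[ \dim_k\Ext^i_\cG(V,V)=\begin{cases} 1 & \text{if } i\equiv 0,-1 \bmod 2p,\\ 2 & \text{otherwise.}\end{cases}\]
In particular, $V$ has period exactly $2p$.
\end{Theorem}

\begin{proof}
(1) Let $\zeta$ be the class of Lemma \ref{PR1}. Since $V$ is the only simple $\cB$-module, we have $\Pi(\cG)_M=\{[\alpha]\}$. This point does not lie in the support of $L_\zeta$, so that $L_\zeta\otimes_kM$ is projective. The exact sequence
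\[ (0)\lra L_\zeta\otimes_kM\lra\Omega^{2p}_\cG(k)\otimes_kM\lra M\lra(0)\]
therefore splits, and $\zeta$ induces a stable isomorphism $\Omega^{2p}_\cG(M)\cong M$.

(2) Put $b_i:=\dim_k\Ext^i_\cG(V,V)$. By (1), this sequence is periodic and hence bounded. We consider the multiplicative spectral sequence
\[ E_2^{i,j}=\HH^i(\cH,\Ext^j_\cN(V,V))\ \Longrightarrow\ \Ext^{i+j}_\cG(V,V).\]
Lemma \ref{ST1}(3) gives $\Ext^\ast_\cN(V,V)\cong\Ext^\ast_{k\cZ}(k,k)$. Each of these Ext-groups is one-dimensional, and thus a trivial $\cH$-module. In particular $b_1\le 2$. Lemma \ref{ST2} now shows that $b_1=2$.

Let $p=2$. Then $\Omega^3_\cG(V)\cong\Omega^{-1}_\cG(V)$ has a simple top, so that $b_3=1$. Counting dimensions in one period of the resolution, we find $b_0-b_1+b_2-b_3=0$, whence $b_2=2$.

From now on we assume $p\ge 3$. Writing $R:=\HH^\ast(\cH,k)=k[v]\otimes_k\Lambda(\delta)$, we have
\[ E_2=R\otimes_kk[u]\otimes_k\Lambda(y),\]
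where $\delta,v,y,u$ have bidegrees $(1,0),(2,0),(0,1),(0,2)$. The elements of $R$ are permanent cycles. So is $y$, because $b_1=2$. The stable isomorphism defined by $\zeta$ remains non-zero upon restriction to $\cN$, so that $u^p$ is a permanent cycle as well. All differentials are therefore linear over $R[y,u^p]$, up to sign.

If $u$ were a permanent cycle, then $E_\infty=E_2$ and the $b_i$ would be unbounded. This leaves two cases.

\smallskip
(i) \emph{$d_2(u)$ is a non-zero multiple of $vy$.} The Leibniz rule gives
\[ E_3=k[u^p]\otimes_k\Big(R\ \oplus\ \bigoplus_{i=0}^{p-2}\Lambda(\delta)\,yu^i\ \oplus\ R\,yu^{p-1}\Big).\]
For reasons of degree, a further differential can send a generator $yu^i$ only into the bottom row $R$, and only on page $2i+2$. For $i\le p-2$ this generator is annihilated by $v$, while $v$ acts injectively on $R$. Induction on $i$ shows that these differentials vanish.

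Since the $b_i$ are bounded, the spectral sequence does not degenerate at $E_3$. Hence $d_{2p}(yu^{p-1})$ is a non-zero multiple of $v^p$. The next page is generated by permanent cycles, and we obtain
\[ E_\infty=k[u^p]\otimes_k\Big(R/(v^p)\ \oplus\ \bigoplus_{i=0}^{p-2}\Lambda(\delta)\,yu^i\Big).\]
The first summand contributes one dimension in each of the degrees $0,\ldots,2p-1$. The second contributes one in each of the degrees $1,\ldots,2p-2$.

\smallskip
(ii) \emph{$d_2(u)=0$, and $d_3(u)$ is a non-zero multiple of $\delta v$.} In this case,
\[ E_4=k[u^p]\otimes_k\Lambda(y)\otimes_k\Big(k[v]\ \oplus\ \bigoplus_{i=0}^{p-2}k\,\delta u^i\ \oplus\ k[v]\,\delta u^{p-1}\Big).\]
The only possible target for a generator $\delta u^i$ with $i\ge 1$ is the line $kv^{i+1}$, on page $2i+1$. As before, the generators with $i\le p-2$ are annihilated by $v$ and hence survive. Boundedness forces $d_{2p-1}(\delta u^{p-1})$ to be a non-zero multiple of $v^p$. Thus
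\[ E_\infty=k[u^p]\otimes_k\Lambda(y)\otimes_k\Big(k[v]/(v^p)\ \oplus\ \bigoplus_{i=0}^{p-2}k\,\delta u^i\Big).\]
The last factor has one dimension in each of the degrees $0,\ldots,2p-2$.

\smallskip
In both cases we arrive at $(b_0,\ldots,b_{2p-1})=(1,2,\ldots,2,1)$.
\end{proof}

\begin{Remark}
Part (2) says that the simple $Q$-module has the resolution displayed in the Introduction. In particular, $Q$ has a minimal presentation with two generators and two relations.
\end{Remark}

\section{Auslander-Reiten Components and Jordan Types}\label{S:AR}
In this section we assume that the hypotheses of Theorem \ref{PR2} hold. We write $[i]$ for the indecomposable $k[T]/(T^p)$-module of dimension $i$, and $\alpha_i(M)$ for its multiplicity in the pull-back $\alpha^\ast(M)$.

Following \cite{Fa4}, a component $\Theta$ of the stable Auslander-Reiten quiver is called \emph{$\alpha$-split} if its almost split sequences split along $\alpha$. We need two results of that paper. By \cite[(2.2)]{Fa4}, the component $\Theta$ fails to be $\alpha$-split exactly when it contains a summand of one of the modules induced from $[1],\ldots,[p-1]$ along $\alpha$. By \cite[(3.1.2)]{Fa4}, each function $\alpha_i$ with $i<p$ is a constant multiple of the quasi-length $\ql$ on an $\alpha$-split component of tree class $A_\infty$.

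\begin{Proposition}\label{AR1}
Let $\Theta$ be a component of the stable Auslander-Reiten quiver of $\cB$.

{\rm (1)} \ We have $\Theta\cong\ZZ[A_\infty]/\langle\tau\rangle$ or $\Theta\cong\ZZ[A_\infty]/\langle\tau^p\rangle$.

{\rm (2)} \ The components that are not $\alpha$-split are those containing one of the modules $P/z^iP$ with $1\le i\le p-1$. They have rank $1$.

{\rm (3)} \ If $V\in\Theta$, then $\Theta$ has rank $p$ and $V$ is quasi-simple. Every $M\in\Theta$ has stable Jordan type $(d\cdot\ql(M))\,[1]$ with respect to $\alpha$.
\end{Proposition}

\begin{proof}
(1) Since $\cB$ is symmetric, we have $\tau=\Omega^2_\cG$. By Theorem \ref{PR2}, the power $\tau^p$ fixes every vertex of $\Theta$. Lemma \ref{ST2} shows that $\cB$ has infinite representation type, so that $\Theta$ is infinite by Auslander's theorem \cite[(VI.1.4)]{ARS}. An infinite component with periodic vertices is a tube \cite{HPR}, and its rank divides $p$.

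(2) The element $z$ is central, so the module induced from $[i]$ is $k\cG/z^ik\cG$. Its indecomposable summands in $\cB$ are isomorphic to $P/z^iP$. As $P$ is free over $k[z]$, we have $\Omega_\cG(P/z^iP)=z^iP\cong P/z^{p-i}P$. Consequently, $\tau$ fixes $P/z^iP$.

(3) By Theorem \ref{PR2}, the module $V$ has $\tau$-period $p$. Thus $\Theta$ has rank $p$, and it is $\alpha$-split by (2). For $i<p$ we therefore have $\alpha_i(M)=c_i\ql(M)$, where $c_i$ is the value of $\alpha_i$ on a quasi-simple module.

Since $z$ is central and $\cB\cong\Mat_d(Q)$, all multiplicities $\alpha_i(M)$ are divisible by $d$. In particular, $d$ divides $c_i$. The identity $\alpha^\ast(V)=d[1]$ now yields $\ql(V)=1$, $c_1=d$, and $c_i=0$ for $1<i<p$.
\end{proof}

\section{Central Extensions of $\fsl(2)$}\label{S:SL}
It remains to exhibit Steinberg data to which the foregoing results apply. Let $\fg$ be a restricted Lie algebra and $\psi:\fg\to\fz_m$ be a $p$-semilinear map. We denote by $\fg_\psi$ the direct sum $\fg\oplus\fz_m$ of Lie algebras, endowed with the $p$-map
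\[ (y+w)^{[p]}:=y^{[p]}+\psi(y)+w^{[p]}\qquad (y\in\fg,\ w\in\fz_m).\]

Throughout this section, $\fg=\fsl(2)$ has the standard basis $\{e,h,f\}$. The matrix $\sigma:=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ acts on $\fg$ via
\[ \sigma(e)=e,\qquad \sigma(h)=h-2e,\qquad \sigma(f)=f+h-e.\]
We fix an integer $j\ge 1$, with $j\ge 2$ if $p=2$, and define $m$ and $\psi$ as follows:
\[
\begin{array}{lllll}
p\ge 3: & m:=3j, & \psi(f):=z_0, & \psi(h-e):=z_j, & \psi(e):=-\tfrac12 z_{2j};\\[2pt]
p=2: & m:=2j, & \psi(f):=0, & \psi(h):=z_j, & \psi(e):=z_j.
\end{array}
\]
Let $\sigma$ act on $\fz_m$ via $\sigma(z_i):=z_i+z_{i+j}$. This is an automorphism of restricted Lie algebras. It has order $p$, because $(\sigma-1)^3=0$ for $p\ge 3$ and $(\sigma-1)^2=0$ for $p=2$. Evaluating on the given bases, we see that $\psi\circ\sigma=\sigma\circ\psi$. Hence $\sigma$ is an automorphism of $\fn:=\fg_\psi$.

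The essential feature of these choices is the following. The fixed space $\fz_m^\sigma$ is spanned by $z_{m-j},\ldots,z_{m-1}$, and $\psi(e)$ is a non-zero multiple of $z_{m-j}$. Thus $\psi(e)$ is a $p$-th power in $\fz_m$, but it is not the $p$-th power of a fixed element.

Let $\cN$ and $\cZ$ be the groups of height $1$ with Lie algebras $\fn$ and $\fz_m$, and put
\[ \cG:=\cN\rtimes\langle\sigma\rangle.\]
The Steinberg module $V:=S^{p-1}(k^2)$ of $\SL(2)$ is a module for $\cG/\cZ=\SL(2)_1\rtimes\langle\sigma\rangle$. It is simple and projective over $\SL(2)_1$, see \cite[(II.10.2)]{Ja}. The Lie algebra $\fn$ is generated by the $p$-nilpotent elements $e,f,z_0,\ldots,z_{m-1}$. Hence $(\cG,\cN,\cZ,V)$ is a Steinberg datum with $d=p$.

\begin{Lemma}\label{SL1}
We have $\Pi(\cG)_V=\{[\alpha]\}$.
\end{Lemma}

\begin{proof}
Let $\beta_K$ be a $\pi$-point in the support of $V$. We may assume that $K$ is algebraically closed. By definition, $\beta_K$ factors through an abelian unipotent subgroup $\cU\subseteq\cG_K$. If $\cU\subseteq\cN_K$, then Lemma \ref{ST1}(3) shows that $\beta_K$ is equivalent to $\alpha$.

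Otherwise $\cU=\cU^0\times\langle\sigma\rangle$, and $\Lie(\cU^0)$ consists of $p$-nilpotent elements that are fixed by $\sigma$. The nilpotent matrices commuting with $\sigma$ are the multiples of $e$. Therefore $\Lie(\cU^0)\subseteq\fe_K$, where
\[ \fe:=ke\oplus\fz_m^\sigma.\]
In $\fn$, the element $e^{[p]}=\psi(e)$ is a non-zero multiple of $z_{m-j}$. It follows that $U_0(\fe)=k[e]/(e^{p^{j+1}})$ and that $z$ is a non-zero multiple of $e^{p^j}$.

Let $\cE\subseteq\cG$ be the direct product of $\langle\sigma\rangle$ and the subgroup corresponding to $\fe$. Then $\beta_K$ factors through
\[ K\cE=K[e,t]/(e^{p^{j+1}},t^p),\qquad t:=\sigma-1.\]
The elements of $K\cE$ with vanishing $p$-th power form the ideal $(t,z)$. By \cite[(2.2)]{FPe1}, the $\pi$-point $\beta_K$ is equivalent to one of the form $T\mapsto at+bz$ with $(a,b)\ne(0,0)$.

The element $z$ annihilates $V$, whereas $t$ acts on $S^{p-1}(k^2)$ with a single Jordan block of size $p$. As $V$ is not projective along $\beta_K$, we conclude that $a=0$. Thus $[\beta_K]=[\alpha]$.
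\end{proof}

\begin{Lemma}\label{SL2}
The module $V$ lifts to order $p^j$.
\end{Lemma}

\begin{proof}
Since $\sigma(x)=x+x^{p^j}$, the group $\cG$ acts trivially on $k\cZ/(x^{p^j})$. The subspace
\[ \fp:=kh\oplus ke\oplus kz_j\oplus\cdots\oplus kz_{m-1}\]
contains $\psi(h)$ and $\psi(e)$, so it is a $\sigma$-stable $p$-subalgebra of $\fn$. Let $\lambda:\fp\to k$ be the linear form with $\lambda(h)=-1$ that vanishes on the other basis vectors. It defines a $\sigma$-invariant character of $U_0(\fp)$. Consequently,
\[ \widetilde V:=U_0(\fn)\otimes_{U_0(\fp)}k_\lambda\]
is a $\cG$-module, with $\sigma$ acting on the first factor.

By the Poincar\'e-Birkhoff-Witt theorem, $\widetilde V$ is free of rank $p$ over $k\cZ/(x^{p^j})$. The factor module $\widetilde V/x\widetilde V$ restricts to the baby Verma module of $\fsl(2)$ of highest weight $p-1$, which is the Steinberg module. It is therefore a simple $\cB$-module, and hence isomorphic to $V$.
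\end{proof}

\begin{Theorem}\label{SL3}
The block $\cB\subseteq k\cG$ containing $V$ has properties {\rm (1)--(4)} of the theorem in the Introduction. We have $\cB\cong\Mat_p(Q)$, where $Q$ has dimension $p^{m+1}$ and maps onto $k[X,T]/(X^{p^j},T^p)$.
\end{Theorem}

\begin{proof}
Since $p^j\ge 3$, Lemmas \ref{SL2} and \ref{ST2} provide the factor algebra and show that $\cB$ is wild. By Lemmas \ref{SL1} and \ref{SL2}, the hypotheses of Theorem \ref{PR2} and Proposition \ref{AR1} are satisfied. Together with Lemma \ref{ST1}, these results give the remaining assertions.
\end{proof}

Two algebras are called \emph{separably equivalent} \cite{Li} if there are bimodules $X$ and $Y$ between them, projective on either side, such that each algebra is a bimodule summand of the appropriate tensor product of $X$ and $Y$. A block of a finite group is separably equivalent to the group algebra of its defect group. This is the reason why the defect group determines the complexity and the representation type of the block.

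\begin{Corollary}\label{SL4}
Let $p\ge 3$, and let $\cD$ be any finite group scheme. Then neither $k\cD$ nor its principal block has both the complexity and the representation type of $\cB$. In particular, neither is separably equivalent to $\cB$.
\end{Corollary}

\begin{proof}
If the trivial $\cD$-module has complexity one, then $k\cD$ is representation-finite. This is a consequence of \cite{FV}, the deduction being carried out in the proof of \cite[(4.1.3)]{Fa4}. The first assertion follows.

Given two separably equivalent algebras, every module over one of them is a summand of the image of a module over the other, under an exact functor that preserves projectives. The two algebras therefore have the same complexity, and if one is representation-finite, so is the other.
\end{proof}

\begin{Remarks}
(1) For $p\ge 3$ and $j=1$, the Lie algebra $\fn$ has dimension $6$, the group $\cG$ has order $p^7$, and $\dim_kQ=p^4$. Letting $j$ vary, we obtain infinitely many Morita classes of wild periodic blocks in each characteristic.

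(2) The order of $\cG(k)$ has to be divisible by $p$ if $\cG^0$ has height $\le 1$. Otherwise every $\cG$-module is a summand of a module induced from $\cG^0$, and \cite{Fa1} shows that the blocks of complexity one are representation-finite.
\end{Remarks}

\section{Infinitesimal Groups}\label{S:IG}
In this section we assume that $p\in\{2,3\}$. The element $\sigma$ will be replaced by the second Frobenius kernel of a one-parameter subgroup $u:\GG_a\to G$ of a simple algebraic group $G$. We put $\fg:=\Lie(G)$ and let $U$ be the image of $u$.

For $p=2$ we take $G:=\SL(2)$, $u(s):=\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$ and $m:=3$. The differential of $u$ is the element $e$ of the standard basis.

For $p=3$ we take $G$ of type $G_2$ and $m:=2$. Let $\gamma_1$ and $\gamma_2$ be the short and the long simple root, and put
\[ \mu:=2\gamma_1+\gamma_2,\qquad \nu:=3\gamma_1+2\gamma_2.\]
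The root subgroups $x_\mu$ and $x_\nu$ commute. We set $u(s):=x_\mu(s)x_\nu(s)$, so that the differential of $u$ is $e:=e_\mu+e_\nu$. Let $\lambda$ be the cocharacter with $\langle\gamma_1,\lambda\rangle=1$ and $\langle\gamma_2,\lambda\rangle=-1$. It takes the value $1$ on $\mu$ and $\nu$, whence $\lambda(c)u(s)\lambda(c)^{-1}=u(cs)$.

In both cases $e^{[p]}=0$ in $\fg$.

\begin{Lemma}\label{IG1}
There is a linear form $\ell\in\fg^\ast$ with $\ell(e)=1$ and $\ell\circ(\ad e)^{p-1}=0$.
\end{Lemma}

\begin{proof}
For $p=2$ we have $[e,\fg]=kh$, and we let $\ell$ vanish on $h$ and $f$.

Let $p=3$. We have to show that $e\notin(\ad e)^2(\fg)$. With respect to the grading defined by $\lambda$, the element $e$ has degree $1$. It thus suffices to consider the space $\fg_{-1}$, which is spanned by $e_{\gamma_2},e_{-\gamma_1},e_{-\mu},e_{-\nu}$. The $\mu$-string through $\nu$ consists of the roots $\nu,\ \gamma_1+\gamma_2,\ -\gamma_1,\ -3\gamma_1-\gamma_2$. In a Chevalley basis we therefore have
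\[
\begin{array}{ll}
(\ad e)^2e_{\gamma_2}=0, & (\ad e)^2e_{-\gamma_1}=\pm 6e_\nu,\\[2pt]
(\ad e)^2e_{-\mu}=-2e_\mu-6e_\nu, & (\ad e)^2e_{-\nu}=-2e_\mu-2e_\nu\pm 2e_{\gamma_1}.
\end{array}
\]
Modulo $3$, these vectors span $ke_\mu\oplus k(e_\nu\mp e_{\gamma_1})$. This space does not contain $e$.
\end{proof}

We define $\psi:\fg\to\fz_m$ via
\[ \psi(y):=\ell([e,y])^p\,x+\ell(y)^p\,z_1.\]
As before, $\cN$ and $\cZ$ denote the groups of height $1$ with Lie algebras $\fn:=\fg_\psi$ and $\fz_m$. A point $s$ of $\GG_{a(2)}$ acts on $\fg$ by $\Ad(u(s))$, and on $\fz_m$ by
\[ s\cdot x:=x+s^pz,\qquad s\cdot z_i:=z_i\quad(i\ge 1).\]
Both are actions by automorphisms of restricted Lie algebras. We have $s^{p^2}=0$, and $\Ad(u(s))$ agrees with $\sum_{i<p}s^i(\ad e)^i/i!$ modulo $s^p$. Lemma \ref{IG1} therefore gives
\[ \psi(s\cdot y)=\psi(y)+s^p\ell([e,y])^pz_1,\qquad s\cdot\psi(y)=\psi(y)+s^p\ell([e,y])^pz.\]
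The two expressions coincide, because $z_1=z$ for $p=3$ and $\ell([e,y])=0$ for $p=2$. Thus $\GG_{a(2)}$ acts on $\cN$. The element $\tilde e:=e-x\in\fn$ satisfies
\[ (\ast)\qquad \tilde e^{[p]}=\psi(e)-z_1=0\quad\text{and}\quad s\cdot\tilde e=\tilde e-s^pz.\]

Let $\cW$ be the scheme $\GG_{a(2)}\times\GG_{a(1)}$, endowed with the group law
\[ (s,c)(s',c'):=(s+s',\,c+c'-s^ps').\]
It acts on $\cN$ through its first coordinate. Its Frobenius kernel $\cW_1$ is the direct product $\GG_{a(1)}\times\GG_{a(1)}$, and conjugation by $(s,c)$ sends $(s',c')\in\cW_1$ to $(s',c'-s^ps')$.

By $(\ast)$, there is a $\cW$-equivariant embedding $\iota:\cW_1\to\cN$ whose differential sends the two coordinate vectors to $\tilde e$ and $z$. The action of $\cW_1$ on $\cN$ is conjugation via $\iota$, since both actions have the same differential. Hence $\{(\iota(w)^{-1},w)\ ;\ w\in\cW_1\}$ is a normal subgroup of $\cN\rtimes\cW$, and we let $\cG$ be the factor group.

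The group $\cG$ contains $\cN$ and $\cW$. We have $\cG=\cN\cW$ and $\cG/\cN\cong\cW/\cW_1\cong\GG_{a(1)}$. The projections $\cN\to G_1$ and $\cW\to U_2$ onto the Frobenius kernels of $G$ and $U$ combine to an isomorphism
\[ \cG/\cZ\cong G_1U_2\subseteq G.\]
Let $V$ be the Steinberg module of $G$, which is simple and projective over $G_1$. The Lie algebra $\fn$ is generated by $\fz_m$ and the root vectors, all of which are $p$-nilpotent. Thus $(\cG,\cN,\cZ,V)$ is a Steinberg datum.

\begin{Lemma}\label{IG2}
The group $\cG$ has height $2$, and $\Pi(\cG)_V=\{[\alpha]\}$.
\end{Lemma}

\begin{proof}
The Frobenius homomorphism $F:\cG\to\cG^{(1)}$ is trivial on $\cN$ and sends $(s,c)\in\cW$ to $(s^p,0)$. Its image is therefore the subgroup of order $p$ whose Lie algebra is the Frobenius twist of $k\tilde e$. In particular, $\cN=\cG_1$ and $\cG$ has height $2$.

By \cite[(4.2)]{FPe2}, every $\pi$-point of $\cG$ is equivalent to one that factors through a subgroup $\cE\subseteq\cG_K$ isomorphic to some $\GG_{a(r)}$. In view of Lemma \ref{ST1}(3), it suffices to show that every such subgroup lies in $\cN_K$.

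Assume that this is not the case. Then $r=2$ and $\cG_K=\cN_K\cE$. Since $F(\cE)=(\cE_1)^{(1)}$ is contained in $F(\cG_K)$, we obtain $\Lie(\cE)=K\tilde e$. The commutative group $\cE$ thus fixes $\tilde e=e-x$ under the adjoint action. The decomposition $\fn=\fg\oplus\fz_m$ is one of $\cG$-modules, so that $\cE$ fixes $x$. As $\cN$ also fixes $x$, so does $\cG_K$. This contradicts $s\cdot x=x+s^pz$.
\end{proof}

\begin{Lemma}\label{IG3}
The module $V$ lifts to order $4$ if $p=2$, and to order $2$ if $p=3$.
\end{Lemma}

\begin{proof}
We work in the group $\overline\cG:=\cG/\cZ'$. Its subgroup $\overline\cZ:=\cZ/\cZ'$ is central, and $k\overline\cZ=k[x]/(x^{p^{m-1}})$. The subgroup $\overline\cW:=\cW/\cZ'$ is mapped isomorphically onto $U_2$. Hence the preimage of $U_2$ in $\overline\cG$ is the direct product $\overline\cW\times\overline\cZ$.

Let $p=2$. The element $h$ is fixed by $\cW$, and $\psi(h)=0$. It therefore spans the Lie algebra of a subgroup $\mu_2$ such that $\mu_2\times\overline\cW\times\overline\cZ$ has index $2$ in $\overline\cG$. Consider the module $k\overline\cZ$ for this subgroup, with $h$ acting as the identity and $\overline\cW$ acting trivially. Let $\widetilde V$ be the induced $\overline\cG$-module. It is free of rank $2$ over $k\overline\cZ=k[x]/(x^4)$. On the two-dimensional module $\widetilde V/x\widetilde V$ we have $[e,f]=h=1$. This module thus restricts to the Steinberg module of $\fsl(2)$, and it is isomorphic to $V$.

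Let $p=3$. The five-term sequence of the central subgroup $\overline\cZ\cong\GG_{a(1)}$ contains the exact segment
\[ \Ext^1_{\overline\cG}(V,V)\lra\End_{\cG/\cZ}(V)\stackrel{\partial}{\lra}\Ext^2_{\cG/\cZ}(V,V),\]
whose first map records the action of $x$ on a self-extension of $V$. Thus $V$ lifts to order $2$ if $\partial(\id_V)=0$. The sequence is compatible with restriction to subgroups, and the extension splits over $U_2$. Hence $\partial(\id_V)$ restricts to zero on $U_2$.

By Lemma \ref{ST1}(1), the space $\Ext^2_{\cG/\cZ}(V,V)$ is spanned by $v\cdot\id_V$, where $v$ is a generator of $\HH^2(\cH,k)$ and $\cH\cong U_2/U_1$. It remains to show that $v\cdot\id_V$ does not vanish on $U_2$.

Suppose that it does. As $V$ is projective over $U_1$, we have
\[ \Ext^\ast_{U_2}(V,k)\cong\HH^\ast(\cH,\Hom_{U_1}(V,k)).\]
The class $v$ acts on this space by zero, and it acts bijectively in positive degrees. Consequently $\Ext^1_{U_2}(V,k)=(0)$, and $V$ is free over $kU_2$.

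The cocharacter $\lambda$ makes $V$ a graded module over $kU_2$, and this algebra has Hilbert series $1+q+\cdots+q^8$. The Hilbert series of $V$ must therefore vanish at a primitive ninth root of unity. By Weyl's character formula, this series is
\[ \prod_{\gamma>0}\big(q^{\langle\gamma,\lambda\rangle}+1+q^{-\langle\gamma,\lambda\rangle}\big).\]
The exponents $\langle\gamma,\lambda\rangle$ are $1,-1,0,1,2,1$. None of them is congruent to $\pm 3$ modulo $9$, so that no factor vanishes at such a root of unity. This contradiction completes the proof.
\end{proof}

\begin{Theorem}\label{IG4}
Let $p\in\{2,3\}$. The infinitesimal group $\cG$ has height $2$, and its block $\cB$ containing $V$ has properties {\rm (1)--(4)} of the theorem in the Introduction. The local algebra $Q$ has dimension $16$ for $p=2$ and dimension $27$ for $p=3$.
\end{Theorem}

\begin{proof}
Lemmas \ref{IG3} and \ref{ST2} show that $\cB$ is wild. In view of Lemmas \ref{IG2} and \ref{IG3}, the other assertions follow from Lemma \ref{ST1}, Theorem \ref{PR2} and Proposition \ref{AR1}.
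\end{proof}

\begin{Remarks}
(1) By \cite{Fa1}, no group of height $1$ has a wild block of complexity one. The height in Theorem \ref{IG4} is thus the smallest possible.

(2) Our construction requires $e\notin(\ad e)^2(\fg)$, so that $e$ cannot be part of an $\fsl(2)$-triple. According to \cite{ST}, the class of $G_2$ used above is the only nilpotent class of a simple group in odd characteristic that does not admit such a triple. The method of this section therefore does not extend to $p\ge 5$. For these primes, it remains open whether every block of complexity one of an infinitesimal group is representation-finite.
\end{Remarks}

\end{document}
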